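\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\epsc}{\eps_{\mathrm c}}
\newcommand{\epsf}{\eps_{\mathrm f}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\IPP}{\mathsf{IPP}}
\newcommand{\dsIPP}{\mathsf{dsIPP}}
\newcommand{\Prover}{\mathcal P}
\newcommand{\Verifier}{\mathcal V}
\newcommand{\Otilde}{\widetilde O}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}

\title{A Simple Doubly-Sublinear Proof of Proximity\\ for Hamming Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Couteau, Melissaris, and Paris showed that the Hamming weight of an $n$-bit
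string can be verified, with tolerance gap $g$, using $O(1/g)$ verifier
queries, $O(1/g^2)$ honest-prover queries, and $\Otilde(1/g)+O(\log n)$ bits
of communication. Their proof composes an algebraic hash family with a
recursive protocol of Amir, Goldreich, and Rothblum.

We give a self-contained proof that applies one elementary sampling lemma
twice. After padding a sample so that a true claim makes it balanced, the
prover points to an all-zero tuple and an all-one tuple in a random list.
Completeness is Chebyshev's inequality, and soundness is a union bound. The
protocol takes one round instead of $O(\log(1/g))$ and communicates
$O(\log(1/g)/g+\log n)$ bits. The same lemma gives their general composition
theorem, without the Generalized Riemann Hypothesis in its time bound.
\end{abstract}

\section{Introduction}

In an interactive proof of proximity ($\IPP$)~\cite{EKR04,RVW13}, a verifier
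checks an approximate claim about a long input by reading a few of its bits
and consulting an untrusted prover. The proof is \emph{doubly sublinear} (a
$\dsIPP$) if the honest prover also reads only a small part of the input.
Amir, Goldreich, and Rothblum~\cite{AGR25} introduced this notion and gave a
$\dsIPP$ for Hamming weight whose prover query complexity is cubic in the
inverse proximity parameter. Motivated by the auditing of machine learning
models, Couteau, Melissaris, and Paris~\cite{CMP26} made the dependence
quadratic, which is optimal. This paper gives a simpler proof of their result.

\subsection{Our Focus: Verifying a Weight Without Recursion}

The main theorem of~\cite{CMP26} (Theorem~1.1 there, formally Theorem~3.1)
reduces a claim about the input to a claim about a sample of $m=O(1/g^2)$
bits. It relies on two outside results. The sample is described with the hash
family of Harvey and Sahami~\cite{HS24}. The weight of the sample is then
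checked by a subprotocol, and the optimal bounds come from choosing the
recursive one of~\cite{AGR25}. In that subprotocol, the prover splits its
claim into claims about blocks, the verifier recurses on a random block, and
the whole descent is repeated $O(1/g)$ times. A one-round version, with worse
bounds, uses a third outside result from~\cite{RVW13}.

We replace all three by one fact: the terms of a random arithmetic
progression modulo~$1$ are pairwise independent.

\subsection{Overview of Results}

Let $y\in\{0,1\}^m$ be the sample, and suppose the prover claims that it has
$s$ ones. Append $s$ zeros and $m-s$ ones to $y$. If the claim is true, the
padded string is balanced. A random $k$-tuple of positions is then all-zero
with probability $2^{-k}$, and all-one with the same probability, so a list of
$32\cdot2^k$ tuples probably contains both kinds. If the claim is off by more
than $gm/2$, one kind becomes rarer by a factor of at least $e^{gk/2}$. For a
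suitable $k=O(1/g)$, it is probably missing from the list. Both statements
need only pairwise independence, so the list has a short description.

\begin{theorem}[Informal version of Theorems~\ref{thm:general}
and~\ref{thm:one}]
Hamming weight has tolerant $\IPP$s with gap $g$, in which the honest prover
makes $m=O(1/g^2)$ queries, with each of the following guarantees.
\begin{enumerate}
\item Given any $r$-round $\IPP$ for Hamming weight with $Q(\cdot)$ verifier
queries and communication $C(\cdot)$: $r+1$ rounds, $Q(m)$ verifier queries,
and communication $O(\log n)+C(m)$.
\item With no subprotocol: one round, $O(1/g)$ verifier queries, and
communication $O(\log(1/g)/g+\log n)$.
\end{enumerate}
\end{theorem}

The first item is the general statement of~\cite{CMP26}. The second implies
all three of its instantiations there (Table~\ref{tab:compare}). Its query
bounds match the lower bounds of~\cite[Proposition~3.6]{CMP26}.

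\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\toprule
& Verifier queries & Communication & Rounds\\
\midrule
\cite[Corollary 3.2]{CMP26} & $O(1/g)$ & $O(\log^2(1/g)/g)$ & $O(\log(1/g))$\\
\cite[Corollary 3.3]{CMP26} & $O(1/g)$ & $O(\log(1/g)/g^{1+2/r})$ & $r$\\
\cite[Theorem 3.5]{CMP26} & $\Otilde(1/g^{4/3})$ & $\Otilde(1/g^{4/3})$ & $1$\\
Theorem~\ref{thm:one} & $O(1/g)$ & $O(\log(1/g)/g)$ & $1$\\
\bottomrule
\end{tabular}
\caption{In each row the honest prover makes $O(1/g^2)$ queries, and an
additive $O(\log n)$ is omitted from the communication.}
\label{tab:compare}
\end{table}

\subsection{Discussion and Perspectives}

\paragraph{What becomes simpler.}
We keep from~\cite{CMP26} the idea of sampling first, and the triangle
inequality that justifies it. The savings lie in the two components around
that step. The sampler needs no finite fields and no search for a prime. The
weight of the sample is checked with no partial sums, recursion, or
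repetition. There is also no adaptive cheating strategy to analyze: on a false
claim, most challenges have no accepting reply at all.

\paragraph{Running time.}
The bounds in Table~\ref{tab:compare} concern queries, communication, and
rounds, and our shortest proof lets the prover search its list exhaustively.
Section~\ref{sec:time} shows that another choice of list brings the search
time down to $O(1/g^3)$ with the same bounds. This is still slower than
computing partial sums of the sample.

\paragraph{Scope.}
The lower bounds and the evaluator-disagreement protocols of~\cite{CMP26} are
separate results, which we neither use nor reprove.

\subsection{Further Related Work}

\paragraph{Proofs of proximity for Hamming weight.}
The problem has been studied with interaction~\cite{RVW13,AGR25}, without
interaction~\cite{GR15}, in the distribution-free model~\cite{AGRR24}, and
with one-sided error~\cite{ABY24}. As noted in~\cite{CMP26}, the optimal query
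bounds alone follow from having the prover send the whole sample for
spot-checking, but this costs $\Theta(1/g^2)$ bits. The simplest earlier route
we know to these query bounds with $\Otilde(1/g)$ bits is to sample and then
split recursively, as in~\cite{AGRR24,AGR25} or~\cite[Section~4.2]{CMP26}.

\paragraph{Set lower bounds.}
Showing that a set is large by exhibiting a member of it in a
pairwise-independent list is a form of the Goldwasser--Sipser
protocol~\cite{GS86}. Widening a small gap by taking a Cartesian power is
standard in approximate counting~\cite{Sto83}. We claim neither idea. Our
contribution is to apply them to a padded sample, where they suffice for the
result of~\cite{CMP26}. In recent related work, Azar, Goldwasser, Moitra, and
Perdomo~\cite{AGMP26} study verifiers with membership queries to a set, and
give a protocol together with a matching query lower bound.

\paragraph{Samplers and codes.}
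Lemma~\ref{lem:sampler} is two-point sampling~\cite{CG89} with a classical
pairwise-independent sequence (see Joffe~\cite{Jof71}). Its finite-precision
form is essentially Dietzfelbinger's hashing without primes~\cite{Die96}. The
list in Section~\ref{sec:time} is a random convolutional code~\cite{Gal68},
searched as in tree encoding of sources~\cite{Jel69}. We prove the facts that
we need about both.

\section{Preliminaries}

\subsection{Notation and Definitions}

We write $[N]=\{0,\dots,N-1\}$. A string $x\in\{0,1\}^n$ is indexed by $[n]$,
has $\|x\|_1$ ones, and has relative weight $\wt(x)=\|x\|_1/n$. Logarithms are
binary, and inside $O(\cdot)$ they are taken to be at least~$1$. Time counts
operations on words long enough to hold an index or a parameter.

\begin{definition}[Tolerant $\IPP$ for Hamming weight]
Let $0\le\epsc<\epsf\le1$ and $g=\epsf-\epsc$. A verifier $\Verifier$ and an
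honest prover $\Prover$ receive a claim $\sigma\in[0,1]$ and query access to
$x\in\{0,1\}^n$. They form an \emph{$(\epsc,\epsf)$-$\IPP$ with error $\eta$}
(by default $1/3$) if the following hold.
\begin{itemize}
\item \emph{Completeness.} On a YES instance, meaning
$|\wt(x)-\sigma|\le\epsc$, $\Prover$ makes $\Verifier$ accept with probability
at least $1-\eta$.
\item \emph{Soundness.} On a NO instance, meaning $|\wt(x)-\sigma|>\epsf$, no
prover makes $\Verifier$ accept with probability above $\eta$, even if it is
unbounded and knows $x$.
\end{itemize}
\end{definition}

A round is a verifier message followed by a prover message. The protocol is
doubly sublinear if $\Verifier$ and $\Prover$ each make $o(n)$ queries. The
verifier always rejects malformed messages.

\subsection{Sampling with Arithmetic Progressions}

Given integers $M,N\ge1$ and $\delta\in(0,1)$, let
$L=\lceil\log(NM^2/\delta)\rceil$. A \emph{$\delta$-progression} from $[M]$ to
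$[N]$ is the random function
\[
  h(i)=\bigl\lfloor N\cdot((\alpha+i\beta)\bmod 1)\bigr\rfloor ,
\]
where $\alpha,\beta$ are independent uniform multiples of $2^{-L}$ in $[0,1)$.
Its seed $(\alpha,\beta)$ consists of $2L$ random bits.

\begin{lemma}[Sampling]\label{lem:sampler}
Let $A\subseteq[N]$ have density $p$, and let $Z=|\{i\in[M]:h(i)\in A\}|$. For
every $t>0$,
\[
  \text{\rm(a)}\quad \Pr\bigl[|Z/M-p|\ge t\bigr]\le\frac{p}{Mt^2}+\delta,
  \qquad\qquad
  \text{\rm(b)}\quad \Pr[Z>0]\le Mp+\delta .
\]
\end{lemma}

\begin{proof}
First let $\alpha,\beta$ be uniform real numbers in $[0,1)$, and put
$\theta_i=(\alpha+i\beta)\bmod1$. Each $\theta_i$ is uniform and independent
of $\beta$. For $j\ne i$, the difference $\theta_j-\theta_i\equiv(j-i)\beta$
is uniform modulo~$1$. So the $\theta_i$ are pairwise independent, which gives
$\E Z=Mp$ and $\operatorname{Var}Z\le Mp$. The inequalities of Chebyshev and
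Markov yield (a) and (b) without the term $\delta$.

Now truncate $\alpha$ and $\beta$ to $L$ bits. This lowers $\alpha+i\beta$ by
less than $M2^{-L}$. It can change $h(i)$ only if $\theta_i$ lies less than
$M2^{-L}$ above a multiple of $1/N$, which has probability at most
$NM2^{-L}$. Hence some value of $h$ changes with probability at most
$NM^22^{-L}\le\delta$.
\end{proof}

\section{Optimal dsIPP for Hamming Weight}

Throughout, $\delta\le1/2$ is a constant power of $1/2$, and $m=\Theta(1/g^2)$
is the least power of two that is at least $16/(\delta g^2)$.

\subsection{The Sampling Step}\label{sec:sample}

The verifier sends the seed of a $\delta$-progression $h\colon[m]\to[n]$,
which defines $y\in\{0,1\}^m$ by $y_i=x_{h(i)}$. Let $w=\|y\|_1$. The prover
announces $s\in\{0,\dots,m\}$; the honest prover reads $y$ and announces
$s=w$. The verifier checks that
\begin{equation}\label{eq:check}
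  |s/m-\sigma|\le\epsc+g/4 .
\end{equation}
Call $h$ \emph{typical} if $|w/m-\wt(x)|\le g/4$. By
Lemma~\ref{lem:sampler}(a), this fails with probability at most
$16/(mg^2)+\delta\le2\delta$. For typical $h$, the triangle inequality gives
two facts.
\begin{itemize}
\item[(Y)] On a YES instance, $s=w$ satisfies~\eqref{eq:check}.
\item[(N)] On a NO instance, every $s$ satisfying~\eqref{eq:check} has
$|s-w|/m>\epsf-g/4-(\epsc+g/4)=g/2$.
\end{itemize}

\begin{theorem}[General form, {\cite[Theorem 3.1]{CMP26}}]\label{thm:general}
Let $\Pi$ be a $(0,\eps)$-$\IPP$ for Hamming weight with $\eps\le g/2$ and
error $\eta$. On $m$-bit inputs, suppose it has $r$ rounds, $Q$ verifier
queries, communication $C$, and running times $T_\Verifier$ and $T_\Prover$.
The sampling step, followed by $\Pi$ on $y$ with claim $s/m$, is an
$(\epsc,\epsf)$-$\IPP$ with error $\eta+2\delta$ and:
\begin{itemize}
\item $r+1$ rounds and communication $O(\log n)+C$;
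\item at most $Q$ verifier queries and at most $m$ honest-prover queries;
\item verifier time $O(\log n)+T_\Verifier$, apart from $O(1)$ operations per
query to evaluate $h$, and honest-prover time $O(m+\log n)+T_\Prover$.
\end{itemize}
It is doubly sublinear when $1/g^2=o(n)$.
\end{theorem}

The statement in~\cite{CMP26} has $\eps=g/4$, and its proof first amplifies
$\Pi$ to a small constant error. Here $\eta\le1/4$ and $\delta=1/32$ suffice
for error $1/3$. Our verifier time is worst-case and unconditional. The
overhead in~\cite{CMP26} is expected $O(n^\lambda)$ for any fixed $\lambda>0$,
or $O(\log n)$ under the Generalized Riemann Hypothesis.

\begin{proof}
\textbf{Completeness and soundness.} Fix a typical $h$. By (Y), on a YES
instance the honest prover passes~\eqref{eq:check} and enters $\Pi$ with a
true claim. By (N), on a NO instance any prover that passes~\eqref{eq:check}
enters $\Pi$ with a claim that is off by more than $\eps$. In both cases $\Pi$
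errs with probability at most $\eta$.

\textbf{Complexity.} Both parties query $x$ only through $y$, which the honest
prover reads once and stores. The seed and $s$ take $O(\log(nm))$ bits, and
drawing the seed requires only tossing coins. This is $O(\log n)$ when
$m\le n$.\footnote{The proof in~\cite{CMP26} assumes this regime. If $m>n$, no
seed is needed: round $m$ up to a multiple of $n$, let $y$ consist of copies
of $x$, and have the prover specify $s$ by announcing the weight of one copy.}
\end{proof}

\subsection{The Pad-And-Point Protocol}

We now finish the sampling step without any subprotocol. Set
\[
  k=\lceil4\ln(1/\delta)/g\rceil,\qquad M=2^k/\delta .
\]
For $s\in\{0,\dots,m\}$ and $b\in\{0,1\}$, let $B_b(s)\subseteq[2m]$ be the
set of positions at which the padded string $y\,0^s1^{m-s}$ equals $b$. Then
\begin{equation}\label{eq:sizes}
  |B_0(s)|=m+(s-w),\qquad |B_1(s)|=m-(s-w).
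\end{equation}
Increasing $s$ only turns ones into zeros, so for each $b$ the sets $B_b(s)$
are nested. We identify $[(2m)^k]$ with $[2m]^k$ by writing integers in base
$2m$. Figure~\ref{fig:protocol} gives the protocol.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.93\textwidth}
\emph{Input:} query access to $x\in\{0,1\}^n$, a claim $\sigma$, and radii
$\epsc<\epsf$.
\begin{enumerate}
\item $\Verifier\to\Prover$: the seeds of two independent
$\delta$-progressions, $h\colon[m]\to[n]$ and $H\colon[M]\to[2m]^k$.
\item $\Prover\to\Verifier$: a number $s\in\{0,\dots,m\}$ and indices
$u_0,u_1\in[M]$. The honest prover reads $y$, sets $s=w$, and chooses each
$u_b$ so that $H(u_b)\in B_b(s)^k$. It gives up if it cannot.
\item $\Verifier$: accept if and only if~\eqref{eq:check} holds,
$H(u_0)\in B_0(s)^k$, and $H(u_1)\in B_1(s)^k$.
\end{enumerate}
\end{minipage}}
\caption{The Pad-And-Point protocol.}
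\label{fig:protocol}
\end{figure}

\begin{theorem}[One-round $\dsIPP$ for Hamming weight]\label{thm:one}
Pad-And-Point is a one-round, public-coin $(\epsc,\epsf)$-$\IPP$ with error
$6\delta$, which is below $1/3$ for $\delta=1/32$. It has:
\begin{itemize}
\item at most $2k=O(1/g)$ verifier queries;
\item at most $m=O(1/g^2)$ honest-prover queries;
\item communication $O(\log(1/g)/g+\log n)$, of which the prover sends
$O(1/g)$ bits.
\end{itemize}
\end{theorem}

\begin{proof}
At a cost of $2\delta$ in the error, fix a typical $h$. This fixes all the
sets $B_b(s)$, and the probabilities below are over $H$.

\textbf{Completeness.} By (Y), $s=w$ passes~\eqref{eq:check}.
By~\eqref{eq:sizes}, each of the two sets $B_b(w)^k$ has density $p=2^{-k}$.
Lemma~\ref{lem:sampler}(a) with $t=p$ shows that $H$ misses it with
probability at most $1/(Mp)+\delta=2\delta$. So both indices exist except with
probability $4\delta$.

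\textbf{Soundness.} With $s$ ranging over $\{0,\dots,m\}$, define
\[
  A_0=\bigcup_{s<w-gm/2}B_0(s),\qquad A_1=\bigcup_{s>w+gm/2}B_1(s).
\]
These are unions of nested sets, so~\eqref{eq:sizes} gives $|A_b|<(1-g/2)m$.
By (N), any accepted reply has $|s-w|>gm/2$, and therefore contains an index
$u$ with $H(u)\in A_0^k\cup A_1^k$. This set does not depend on $H$ or on the
reply, and its density is at most
\[
  2\cdot2^{-k}(1-g/2)^k\le2\cdot2^{-k}e^{-gk/2}\le2\cdot2^{-k}\delta^2
  =2\delta/M .
\]
By Lemma~\ref{lem:sampler}(b), an accepted reply exists with probability at
most $3\delta$.

\textbf{Complexity.} The verifier reads $2k$ positions of the padded string,
each with at most one query to $x$. The honest prover reads only $y$. The
seeds have $O(\log(nm))$ and $O(k\log m)$ bits, and the reply has
$O(\log m+k)$ bits.
\end{proof}

\subsection{A Polynomial-Time Prover}\label{sec:time}

The bounds on queries, communication, and rounds are now proved. To make the
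prover's search fast as well, we use a list in which the first entries of a
tuple depend only on the first bits of its index.

Let $K=\log M=k+\log(1/\delta)$ and $d=\lceil\log(K/\delta)\rceil$, so that
$K\le k+d$. View an index as a string $u=u_1\cdots u_K\in\{0,1\}^K$. The new
seed consists of independent uniform elements $a_0,\dots,a_{k+d-1}$ and
$c_1,\dots,c_k$ of $\Z_{2m}$, and
\begin{equation}\label{eq:conv}
  H(u)_t=\Bigl(c_t+\sum_{j=1}^{\min(t+d,K)}a_{t+d-j}\,u_j\Bigr)\bmod 2m,
  \qquad t=1,\dots,k .
\end{equation}

\begin{proposition}\label{prop:time}
With this choice of $H$, Theorem~\ref{thm:one} holds with error $7\delta$,
honest-prover time $O(1/g^3+\log n)$, and verifier time
$\Otilde(1/g)+O(\log n)$.
\end{proposition}

\begin{proof}
Because of the shifts $c_t$, each $H(u)$ is uniform on $[2m]^k$ and
independent of $a=(a_i)$. The union bound therefore gives
Lemma~\ref{lem:sampler}(b) for $H$, and soundness is unchanged.

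\textbf{Completeness.} Fix $h$ and $b$. Call $u$ \emph{good} if
$H(u)\in B_b(w)^k$, and let $Z$ count the good indices, so $\E Z=1/\delta$. It
suffices to show again that $\Pr[Z=0]\le2\delta$.

Let $v$ first differ from $u$ at bit $j$, and put $\ell=\max(0,j-d-1)<k$. The
tuples $H(u)$ and $H(v)$ share their first $\ell$ entries. For $t>\ell$, the
difference $H(v)_t-H(u)_t$ is $\pm a_{t+d-j}$ plus a combination of $a_i$ with
smaller indices. These $k-\ell$ differences are thus jointly uniform. They
depend only on $a$, so they are independent of $H(u)$. Hence
\[
  \Pr[v\text{ good}\mid u\text{ good}]=2^{\ell-k}\le2^{-k}(1+2^{j-d}).
\]
There are $2^{K-j}$ such $v$ for each $j$, so
\[
  \E[Z\mid u\text{ good}]
  \le1+\sum_{j=1}^K2^{K-j-k}(1+2^{j-d})
  \le1+\frac{1+K2^{-d}}{\delta}
  \le\frac{1+2\delta}{\delta}.
\]
Multiplying by $\Pr[u\text{ good}]$ and summing over $u$ gives
$\E[Z^2]\le(1+2\delta)(\E Z)^2$. Chebyshev's inequality now gives
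$\Pr[Z=0]\le2\delta$.

\textbf{Complexity.} For $t=0,\dots,k$, the prover keeps all prefixes of
length $\min(t+d,K)$ whose first $t$ entries in~\eqref{eq:conv} lie in
$B_b(w)$. At $t=k$ these are exactly the good indices. The expected number
kept at each stage is at most $2^{t+d}2^{-t}=2^d=O(k)$. A prefix has at most
two extensions at the next stage, and each is tested in time $O(k)$. The two
searches thus take expected time $O(k^3)$ in total. By Markov's inequality,
stopping after $1/\delta$ times this bound adds at most $\delta$ to the error.

The seed still has $O(k\log m)$ bits. The sums in~\eqref{eq:conv} are
coefficients of $(\sum_ia_iX^i)(\sum_ju_jX^j)$, so the verifier computes
$H(u_0)$ and $H(u_1)$ in time $\Otilde(k)$ by fast polynomial multiplication.
\end{proof}

\section{dsIPPs for Distribution-Weighted Hamming Weight}

In the auditing application of~\cite{CMP26}, the claim $\sigma$ concerns
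$\wt_D(f)=\E_{X\sim D}[f(X)]$, where both parties can query a Boolean function
$f$. With \emph{black-box} access, the verifier can draw independent samples
from $D$. With \emph{gray-box} access, both parties can evaluate a map $G$
that sends the uniform distribution on $\{0,1\}^R$ to $D$. The
logarithmic-round protocols given there for these two models also reduce to
one round.

\begin{corollary}
In both models, $\wt_D(f)$ has a one-round $(\epsc,\epsf)$-$\IPP$ in which the
verifier makes $O(1/g)$ queries to $f$, and the honest prover makes $O(1/g^2)$
queries to $f$ and sends $O(1/g)$ bits. Moreover:
\begin{itemize}
\item with gray-box access, each query uses one call to $G$, and the verifier
sends $O(R+\log(1/g)/g)$ bits;
\item with black-box access, the verifier sends $O(1/g^2)$ samples and
$O(\log(1/g)/g)$ further bits.
\end{itemize}
\end{corollary}

\begin{proof}
With gray-box access, apply Theorem~\ref{thm:one} to the truth table of
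$f\circ G$, which has length $2^R$ and relative weight $\wt_D(f)$. With
black-box access, replace $h$ by $m$ independent samples $X_i\sim D$, and set
$y_i=f(X_i)$. Chebyshev's inequality gives $|\wt(y)-\wt_D(f)|\le g/4$ except
with probability $\delta$. Then (Y) and (N) hold, and the proof of
Theorem~\ref{thm:one} uses nothing else about the sample.
\end{proof}

\section*{AI disclosure}
This paper, including its proofs, was written by an AI system (Claude).

\end{document}
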